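\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\BPP}{\overline{\mathcal P}}
\newcommand{\calC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbC}{\mathbb C}
\newcommand{\divisor}{\operatorname{div}}

\begin{document}

\title[A short proof of positivity on the strata]
{A short proof of positivity on the strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{strata of differentials, stable curves, nef divisor classes}

\begin{abstract}
In 2018 Dawei Chen proved three inequalities for divisor classes on families of stable
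differentials. We deduce them in a few lines from the nefness of the log dualizing line
bundle, and we include a short proof of that nefness from the Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We work over $\bbC$. Fix $k\geq 1$ and integers $\mu = (m_1, \ldots, m_n)$ with sum
$k(2g-2)$, where $2g-2+n>0$. The stratum $\PP^k(\mu)$ consists of smooth pointed curves
$(C, p_1, \ldots, p_n)$ of genus $g$ together with a $k$-differential, up to scale, whose
divisor is $\sum m_i p_i$. It lies in the projectivized twisted Hodge bundle
$\BPP^k(\mu^-)$ over $\BM_{g,n}$, a point of which gives a pointed stable curve and, up to
scale, a nonzero section
$$ \xi \in H^0\Big(C,\ \omega_C^{\otimes k}\big(-\sum_{m_i<0} m_i p_i\big)\Big). $$
The closure $\BPP^k(\mu)$ of the stratum is the incidence variety compactification
\cite{Gendron, BCGGM}, and its points are called pointed stable $k$-differentials of type
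$\mu$. Such a differential may vanish on some components of $C$, but not on all of them.

Write $\eta$ for the tautological line bundle $\OO(-1)$ spanned by $\xi$, and also for its
class. Let $\psi_i$ be the cotangent class at $p_i$, let $\psi = \sum \psi_i$, and let
$\kappa$ be the pushforward of $c_1(\omega)^2$, where $\omega$ is the relative dualizing
line bundle of the universal curve.

Motivated by the inequalities of Cornalba-Harris \cite{CornalbaHarris} and Xiao \cite{Xiao}
for families of curves, Chen obtained the following results
\cite[Theorem 1.1 and Corollary 1.2]{Chen}.

\begin{theorem}[Chen]
\label{thm:nef}
Every family $\pi\colon \calC \to B$ of pointed stable $k$-differentials of type $\mu$ over
a complete integral curve satisfies
\begin{equation}
\label{eq:arbitrary}
\deg_\pi \big( k(\kappa + \psi) - \eta \big) \geq 0.
\end{equation}
Thus $k(\kappa+\psi) - \eta$ is nef on $\BPP^k(\mu)$.

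If the differential is nonzero on every irreducible component of the generic fiber, then
the family also satisfies
\begin{equation}
\label{eq:psi}
\deg_\pi \big( (m_i + k)\psi_i - \eta \big) \geq 0 \qquad (1\leq i \leq n)
\end{equation}
and
\begin{equation}
\label{eq:generic}
\deg_\pi \big( k(\kappa + \psi) - (2g-2+n)\eta \big) \geq 0.
\end{equation}
\end{theorem}

\begin{corollary}[Chen]
\label{cor:ample}
For $a > kb > 0$, the class $a(\kappa+\psi) - b\eta$ on $\BPP^k(\mu)$ is ample.
\end{corollary}

The purpose of this note is to give a simpler proof. Let
$L = \omega(S_1 + \cdots + S_n)$, where the $S_i$ are the marked sections. On each component
of $\calC$ where the differential is nonzero, we intersect its divisor with $L$. The
prescribed zeros and poles drop out because $L \cdot S_i = 0$, and what remains is
nonnegative because $L$ is nef. One component gives \eqref{eq:arbitrary}, and the sum over
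all components gives \eqref{eq:generic}.

The only earlier proof known to us is the one in \cite{Chen}. It first assumes that the
generic fiber is smooth, resolves $\calC$, and obtains \eqref{eq:generic} by elimination
among several intersection relations. For \eqref{eq:arbitrary} it then normalizes an
arbitrary family, tracks the Hodge class $\lambda$ and the boundary class $\delta$ through
the normalization by way of $\kappa = 12\lambda - \delta$, applies \eqref{eq:generic} to one
piece, and applies Cornalba's ampleness theorem to all the pieces. Here the single
inequality \eqref{eq:key} replaces these steps, and it applies to smooth and nodal generic
fibers alike. The nefness of $L$ is quoted in \cite{Chen} as well. We prove it, so that
Theorem~\ref{thm:nef} rests on no outside positivity result for families of curves. The
results we cite for it are Knudsen's stabilization and two textbook facts about surfaces.

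Several ideas are borrowed. Restricting the differential to $S_i$ to get \eqref{eq:psi} is
Chen's argument \cite{Tauto, Chen}. His calculation for \eqref{eq:generic} ends with the
degree of $L$ on a vertical divisor, which suggests intersecting with $L$ from the start.
Bounding the degree of a subbundle of a direct image by intersecting with a nef class is
familiar from Xiao's method \cite{Xiao}. The sources for the nefness of $L$ are given in
Section~\ref{subsec:log}.

Section~\ref{sec:prelim} contains the background, Section~\ref{sec:nef} the proofs of
Theorem~\ref{thm:nef} and Corollary~\ref{cor:ample}, and Section~\ref{sec:special} some
consequences for families that attain equality.

\section{Preliminaries}
\label{sec:prelim}

Normalizing the base does not change degrees, so from now on $B$ is a smooth connected
complete curve. The two facts about surfaces are the following. By Kleiman's theorem, a nef
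line bundle on an integral projective surface has nonnegative self-intersection
\cite[Theorem 1.4.9]{Lazarsfeld}. By the Hodge index theorem, two disjoint curves on a
smooth connected projective surface cannot both have positive self-intersection
\cite[Theorem V.1.9]{Hartshorne}.

\subsection{Positivity of the log dualizing line bundle}
\label{subsec:log}

Let $\pi\colon \calC \to B$ be a family of $n$-pointed stable curves of genus $g$. Then
$\calC$ is a reduced projective surface, each of its irreducible components dominates $B$,
and the marked sections $S_i$ are disjoint Cartier divisors along which $\pi$ is smooth.
Adjunction gives $\deg_\pi \psi_i = \omega\cdot S_i = -S_i^2$. Hence
$L = \omega(\sum S_i)$ satisfies
\begin{equation}
\label{eq:L}
L\cdot S_i = 0, \qquad L^2 = L \cdot \omega = \deg_\pi(\kappa + \psi).
\end{equation}
For an irreducible component $X$ of $\calC$, let $L_X$ be the restriction of $L$ and let
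$d_X$ be its degree on a fiber of $X \to B$. Stability says that $L$ is ample on fibers, so
\begin{equation}
\label{eq:components}
d_X \geq 1, \qquad \sum_X d_X = 2g-2+n, \qquad \sum_X L_X^2 = L^2.
\end{equation}

\begin{lemma}
\label{lem:L}
The line bundle $L$ is nef on $\calC$.
\end{lemma}

This is classical. It goes back to Arakelov \cite{Arakelov}; see \cite[Theorem 0.4]{Keel},
\cite[Section 4]{Kollar} and \cite[Chapter XIV]{ACG}, and \cite[Section 1]{Psi} for a recent
proof of the equivalent nefness of the $\psi_i$. A reader who grants it can skip to
Section~\ref{subsec:section}. The proof below applies the Hodge index theorem on a cover, a
device taken from Lefschetz theorems for fundamental groups (cf.\ \cite{Nori, Bost}).

\begin{proof}
Since $L$ is ample on fibers, we need only consider an integral curve $\Gamma$ dominating
$B$. After base change we may assume that $\Gamma$ is a section. Knudsen's stabilization
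\cite[Sections 1--2]{Knudsen} gives a family $\calC' \to B$ of stable curves with marked
sections $S'_1, \ldots, S'_n, S$ and a $B$-morphism $c\colon \calC' \to \calC$ such that
$c(S) = \Gamma$ and $c^*L = \omega_{\calC'/B}(\sum S'_i)$. Then $L\cdot \Gamma = -S^2$. So
it suffices to show that $S^2 \leq 0$ for a marked section $S$ of an arbitrary stable family
$\calC \to B$. This may be checked after a finite base change.

Let $s$ be the point of the geometric generic fiber given by $S$, and let $Z$ be the
normalization of the component containing $s$. Call a point of $Z$ special if it is marked
or lies over a node. There is a nonsquare rational function $f$ on $Z$ with $f(s) = 1$ that
has odd order only at special points. Indeed, if $Z$ has positive genus, take
$\divisor f = 2D$, where $D$ avoids $s$ and its class has order two. If $Z$ is rational,
stability provides two special points $q_1, q_2 \neq s$, and we take
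$\divisor f = q_1 - q_2$. After a finite base change, $f$ is a rational function on the
component $X$ of $\calC$ containing $S$, and $f|_S = 1$.

The section $S$ is disjoint from the other marked sections and from the nodes of the fibers.
Hence it has a Zariski neighborhood $U \subset X$, smooth over $B$, on which
$$ \divisor f = 2H + \pi^* A, $$
where $A$ is a divisor on $B$ and $H$ is a divisor not having $S$ as a component.
Restriction to $S$ gives $A = -2H|_S$. Thus locally on $U$ the function $f$ is a unit times
a square, and the normalization of $X$ in the field $\bbC(X)(\sqrt f)$ is \'etale over $U$.
Resolve its singularities, which lie over $X \setminus U$, to get a smooth connected
projective surface. On this surface the preimage of $S$ splits into two copies of $S$, given
generically by $\sqrt f = \pm 1$. Since the cover is \'etale over $U$, they are disjoint and
both have self-intersection $S^2$. The Hodge index theorem gives $S^2 \leq 0$.
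\end{proof}

\subsection{The tautological section}
\label{subsec:section}

On the universal curve over $\BPP^k(\mu)$, the differentials form a section of
$\omega^{\otimes k}(-\sum_{m_i<0} m_i S_i) \otimes \pi^*\eta^{-1}$. For $m_i > 0$, vanishing
to order at least $m_i$ at $p_i$ is a closed condition. It holds on $\PP^k(\mu)$, and
therefore on the closure. So a family of type $\mu$ over $B$ carries a section
\begin{equation}
\label{eq:N}
\xi \in H^0(\calC, N), \qquad
N = L^{\otimes k}\Big(-\sum_{i=1}^n (m_i+k) S_i\Big) \otimes \pi^*\eta^{-1},
\end{equation}
which is not identically zero on any fiber. The degree of $N$ on a fiber is
$k(2g-2) - \sum m_i = 0$.

\section{Positivity on \texorpdfstring{$\BPP^k(\mu)$}{the compactified strata}}
\label{sec:nef}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Put $e = \deg_\pi \eta$, and let $X$ be an irreducible component of $\calC$ with
$\xi|_X \neq 0$. Then $N|_X$ is effective and $L_X$ is nef, so \eqref{eq:L} and
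\eqref{eq:N} give
\begin{equation}
\label{eq:key}
0 \leq L_X \cdot N|_X = k L_X^2 - d_X\, e.
\end{equation}
At least one such $X$ exists. Since $d_X \geq 1$ and the nef line bundle $L$ has nonnegative
self-intersection on every component,
\begin{equation}
\label{eq:chain}
e \leq k L_X^2 / d_X \leq k L_X^2 \leq k L^2 = k \deg_\pi(\kappa+\psi).
\end{equation}
This is \eqref{eq:arbitrary}.

Now suppose that $\xi$ is nonzero on every component of the generic fiber. Then
\eqref{eq:key} holds for all $X$, and by \eqref{eq:components} the sum of these inequalities
is \eqref{eq:generic}. Moreover, $\xi$ has only finitely many zeros on the generic fiber,
and hence none, because $N$ has degree zero there. Therefore $\xi|_{S_i}$ is a nonzero
section of $N|_{S_i}$, and
$$ 0 \leq N \cdot S_i = (m_i + k)\deg_\pi \psi_i - e. $$
This is \eqref{eq:psi}.
\end{proof}

The corollary needs one more input, as it does in \cite{Chen}: the class $\kappa + \psi$ is
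ample on $\BM_{g,n}$ \cite[Theorem 2.2]{Cornalba}.

\begin{proof}[Proof of Corollary~\ref{cor:ample}]
The class $-\eta$ is relatively ample over $\BM_{g,n}$, so $t(\kappa+\psi) - \eta$ is ample
for some $t > a/b$. As $k < a/b < t$ and $b>0$, the class $a(\kappa+\psi) - b\eta$ is a
combination, with positive coefficients, of this ample class and the nef class
$k(\kappa+\psi) - \eta$. Hence it is ample.
\end{proof}

\begin{remark}
The coefficients of the $S_i$ in \eqref{eq:N} play no role in \eqref{eq:key}. Consequently
\eqref{eq:arbitrary}, \eqref{eq:generic} and Corollary~\ref{cor:ample} hold, with the same
proofs, on the whole projective bundle $\BPP^k(\mu^-)$.
\end{remark}

\section{Special families attaining equality}
\label{sec:special}

Chen showed by examples that the three inequalities are sharp \cite[Section 4]{Chen}. The
proof above explains the shape of those examples.

First suppose that $\xi$ is nonzero on every component of the generic fiber. Its zero
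divisor $V$, as a section of $N$, is then vertical, and the support of $V$ is the union of
the fiber components on which the differential vanishes identically. The left sides of
\eqref{eq:psi} and \eqref{eq:generic} are $S_i \cdot V$ and $L \cdot V$, as found in
\cite{Chen} for a smooth generic fiber. So \eqref{eq:psi} is an equality exactly when $p_i$
never lies on such a component. Since $L$ is ample on fibers, \eqref{eq:generic} is an
equality exactly when there is no such component, as happens for Teichm\"uller curves.

Next suppose that \eqref{eq:arbitrary} is an equality and $e > 0$. Then \eqref{eq:chain}
forces $d_X = 1$ and $L_{X'}^2 = 0$ for every other component $X'$. By \eqref{eq:key}, the
differential vanishes identically on each such $X'$. This is what happens in
\cite[Example 4.1]{Chen}, where the differential is supported on a moving elliptic tail and
the rest of the curve is fixed.

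\end{document}
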